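\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Directional Error Control for Shaffer's Procedure With Application to Confidence Intervals for Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When two means are found to differ, the sign of the observed difference is almost always reported as well. Whether step-down tests of all pairwise differences keep their familywise error rate once wrong signs count as errors is a long-standing question. We settle it for Shaffer's modified sequentially rejective procedure in the balanced normal model. The probability of making any type I or type III error is at most $\alpha$, for every number of means, every configuration of the means, every $\alpha\in(0,1)$ and every number of degrees of freedom. The bound is sharp. As a consequence, the procedure gives simultaneous confidence intervals for ranks with no change to its two-sided critical values. The proof combines an inequality for the number of inversions of a sequence with a measure-preserving way of shrinking an inversion. We also show that for general linear hypotheses the directional error rate of the same procedure can be arbitrarily close to one.\\
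\textbf{Keywords:} type III error, pairwise comparisons, logical constraints, step-down tests, inversions, ranks.
\end{abstract}

\section{Introduction}
Treatments, institutions and algorithms are often compared by testing all differences between their means. The conclusion of interest is then which of two means is the larger. Reporting the wrong direction is called a directional, or type III, error. Single-step methods such as Tukey's honest significant difference (HSD) test control these errors because they come with simultaneous confidence intervals (CIs) for the differences. Step-down methods have no such automatic guarantee \citep{HT}. Their usual justification \citep{Holm,GS} looks only at the true equalities, while a directional error concerns two means which are unequal.

The problem was studied by \citet{Shaffer80}, who proved directional control for a Holm-type procedure with independent statistics under a distributional condition, and gave a counterexample without that condition. Her result was extended or reproved by \citet{Liu}, \citet{Finner99} and \citet{SSF}; see also \citet{GR}. These results do not cover the singular dependence among all pairwise differences. There, the positive results that we know of concern three means or the modified Scheff\'e method \citep{Finner90,Finner99}. \citet{WBT} describe the problem for closed tests as largely open. Their numerical study found no excess in typical applications, but did find one for nearly collinear regression contrasts.

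The question matters for ranking. \citet{AGZ} obtain simultaneous CIs for ranks by counting directional statements, and point out that the missing type III guarantee prevents the use of two-sided step-down tests for this purpose. They test the two directions of each pair as separate hypotheses, as do \citet{MRSW}. This is valid but has a price. The hypotheses which agree with the observed order are never rejected, so they remain in the multiplicity correction at every step.

We consider the procedure of \citet{Shaffer86}, a standard improvement of Holm's method for pairwise comparisons which is also widely used to compare learning algorithms \citep{GH}. It divides $\alpha$ by the largest number of equalities that can still hold. We prove that in the balanced normal model it controls type I and type III errors jointly at its nominal level. There is no restriction on the number of means, the level or the degrees of freedom. To our knowledge, this has not been shown before for a general number of means.

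The proof counts the pairs whose observed order is wrong, and shows that Shaffer's denominator is at least this count at the step where a first error would occur. The count is unobservable and appears only in the analysis. Correcting for the number of statistics that point in a given direction is the idea of conditionalized Bonferroni tests \citep{ZSS,EPG}, whose validity theory does not apply to pairwise differences. We handle the dependence by moving two observations and exchanging labels at certain collisions, a device reminiscent of the argument of \citet{KM}.

Section \ref{sec:context} sets out the model. Section \ref{sec:general} shows that logical constraints do not protect directions in general. The main results are stated in Section \ref{sec:main}, and the tools behind them in Sections \ref{sec:inv} and \ref{sec:paths}. Section \ref{sec:example} contains a small example. All proofs are collected in the Appendix.

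\section{Context and Objective}\label{sec:context}
Let $k\geq2$. We observe independent random variables
\begin{equation}\label{eq:model}
X_i\sim\mathcal{N}(\mu_i,\sigma^2),\quad i=1,\dots,k,\qquad \nu S^2/\sigma^2\sim\chi^2_\nu .
\end{equation}
The case of known variance is included as $\nu=\infty$, $S=\sigma$. There are $m=\binom k2$ hypotheses $H_{ij}:\mu_i=\mu_j$, with two-sided $p$-values
\[
p_{ij}=G\left(\frac{|X_i-X_j|}{\sqrt2\,S}\right),\qquad G(t)=\PP(|t_\nu|>t).
\]
Only the differences $X_i-X_j$ are used, and their covariances are determined by their variances. Our results therefore apply whenever $X$ is Gaussian, independent of $S$, and every difference has variance $2\sigma^2$. Randomized complete block designs, balanced incomplete block designs and repeated measures with compound symmetry are examples.

\begin{definition}[directional familywise error rate]
When $H_{ij}$ is rejected and $X_i>X_j$, we declare that $\mu_i>\mu_j$. This declaration is an error if $\mu_i\leq\mu_j$. The directional familywise error rate (dFWER) is the probability of at least one error.
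\end{definition}

Thus the dFWER counts both type I errors ($\mu_i=\mu_j$) and type III errors ($\mu_i<\mu_j$). Our objective is to bound it by $\alpha$ for every $\mu\in\mathbb{R}^k$.

For the application we use set-ranks, as in \citet{AGZ}. The set-rank of $\mu_i$ is the interval of integers $[r_i^-,r_i^+]$, where $r_i^-=1+\#\{j:\mu_j<\mu_i\}$ and $r_i^+=k-\#\{j:\mu_j>\mu_i\}$.

\section{Logical Constraints and Directional Errors}\label{sec:general}
\paragraph{The method.} Shaffer's procedure is defined for any family of $m$ hypotheses. Order the $p$-values as $p_{(1)}\leq\dots\leq p_{(m)}$. Let $d_r$ be the largest number of hypotheses that can be true together when $H_{(1)},\dots,H_{(r-1)}$ are false. At step $r$, reject $H_{(r)}$ and continue if
\begin{equation}\label{eq:shaffer}
p_{(r)}\leq\alpha/d_r,
\end{equation}
and stop otherwise. This is the dynamic version of the procedure. The static version uses only the fact that at least $r-1$ hypotheses are false, and Holm's procedure uses the denominator $m-r+1$. Each of these rejects a subset of what \eqref{eq:shaffer} rejects, so an upper bound on the dFWER of the dynamic version holds for them too.

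Type I errors are controlled for a simple reason. Up to and including the step of the first false rejection, $d_r$ is at least the number of true hypotheses. This argument ignores hypotheses which are nearly true, and there may be far more than $d_r$ of them. The next result, proved in Appendix \ref{app:general}, shows that the excess observed by \citet{WBT} for general contrasts can be as large as possible.

\begin{proposition}\label{prop:general}
For any $\alpha,\varepsilon\in(0,1)$, there are a Gaussian vector with identity covariance and a finite family of linear hypotheses about its mean for which Shaffer's procedure, applied to two-sided $z$-tests, reports a wrong sign with probability greater than $1-\varepsilon$.
\end{proposition}

A positive result must therefore use the particular structure of the hypotheses.

\section{Shaffer's Procedure for All Pairwise Comparisons}\label{sec:main}
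For the hypotheses $H_{ij}$, the true equalities form a partition of $\{1,\dots,k\}$. Hence $d_r$ is the maximum of $\sum_B\binom{|B|}2$ over all partitions in which no block $B$ contains a previously rejected pair. The following is our main result.

\begin{proposition}\label{prop:main}
In model \eqref{eq:model}, for every $k\geq2$, $\nu\in\{1,2,\dots,\infty\}$ and $\alpha\in(0,1)$, Shaffer's procedure for all pairwise comparisons satisfies
\[
\sup_{\mu,\sigma}\ \mathrm{dFWER}=\alpha .
\]
\end{proposition}

See Appendix \ref{app:main} for the proof. To pass to ranks we use the counting construction of \citet{AGZ}. Put
\[
L_i=1+\#\{j:\ \mu_i>\mu_j\text{ is declared}\},\qquad
U_i=k-\#\{j:\ \mu_j>\mu_i\text{ is declared}\}.
\]

\begin{proposition}\label{prop:ranks}
The intervals obtained from Shaffer's procedure satisfy
\[
\PP\left([r_i^-,r_i^+]\subseteq[L_i,U_i]\text{ for all }i\right)\geq1-\alpha .
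\]
They are contained in the intervals obtained by applying Holm's procedure at level $\alpha\leq1/2$ to the $2m$ one-sided hypotheses $\mu_i\leq\mu_j$.
\end{proposition}

This is proved in Appendix \ref{app:ranks}. The gain can be large in late steps. The two-sided level used by the one-sided Holm procedure never exceeds $2\alpha/(m+1)$, whereas Shaffer's can rise to $\alpha$.

\section{Counting Inversions}\label{sec:inv}
From now on $\mu$ is fixed and, by rescaling, $\sigma=1$. A \emph{state} is a value $y=(x,s)$ of $Y=(X,S)$. We call $1,\dots,k$ the \emph{labels} and $x_1,\dots,x_k$ the \emph{values}. Null sets, such as ties among the observed differences, are ignored.

\begin{definition}[inversions]
An ordered pair $(i,j)$ is an inversion of $y$ if $x_i>x_j$ and $\mu_i\leq\mu_j$. Its length is $x_i-x_j$. Let $I(y)$ be the number of inversions. If $I(y)\geq1$, let
\begin{itemize}
\item $W(y)$ be the length of the longest inversion, and $p(y)=G\big(W(y)/(\sqrt2s)\big)$ its $p$-value;
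\item $J(y)$ be the number of values strictly between the two ends of the longest inversion;
\item $M(y)$ be the maximum of $\sum_B\binom{|B|}2$ over all partitions of the values into blocks of range at most $W(y)$.
\end{itemize}
\end{definition}

The errors of the procedure are exactly the rejected inversions. If any inversion is rejected, so is the longest one. The pairs rejected before it are those whose values differ by more than $W$, so its denominator in \eqref{eq:shaffer} is $M$. An error can therefore occur only on the event
\begin{equation}\label{eq:E}
E=\{I\geq1,\ p\leq\alpha/M\}.
\end{equation}
The next lemma strengthens the usual comparison between $M$ and the number of true equalities. Its proof is given in Appendix \ref{app:inv}.

\begin{lemma}\label{lem:inv}
If $I(y)\geq1$, then $M(y)\geq I(y)$ and $M(y)\geq\binom{J(y)+2}2$.
\end{lemma}

Given that a fixed pair is an inversion, its $p$-value is stochastically at least uniform. By Lemma \ref{lem:inv}, the event $E$ thus resembles a rejection by a Bonferroni test over the inversions. The difficulty is that their number depends on the same $p$-values.

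\section{Stretching and Shrinking an Inversion}\label{sec:paths}
A \emph{marked state} $(y,e)$ is a state together with one of its inversions $e$. Write the two values of $e$ as $g+h$ and $g-h$ with $h>0$, and call them the upper and the lower \emph{end}. Let $z$ be the set of the other $k-2$ values.

We let $h$ vary while $g$ and $z$ stay fixed. If $\nu<\infty$, we also keep $\rho^2=2h^2+\nu s^2$ fixed, so that $h$ ranges over $(0,\rho/\sqrt2)$. If $\nu=\infty$, then $s=1$ and $h$ ranges over $(0,\infty)$. As $h$ increases, the $p$-value $q=G(\sqrt2h/s)$ of the marked pair decreases from $1$ to $0$.

It remains to say what happens to the labels. Suppose that the upper end carries the label $i$, the lower end carries $j$, and one of the ends meets a value in $z$ which carries $l$.
\begin{itemize}
\item If this is the upper end and $\mu_l\leq\mu_j$, or the lower end and $\mu_i\leq\mu_l$, then the end and the value \emph{exchange} their labels. The end moves on with the label $l$.
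\item Otherwise the end \emph{passes} the value, and no label changes.
\end{itemize}
The two ends always form an inversion. The rule is its own inverse, so it also describes the motion when $h$ decreases. Almost every marked state therefore lies on exactly one \emph{path} $\gamma=(y_q,e_q)_{0<q<1}$. The state $y_q$ is continuous in $q$, because labels are exchanged only when their values coincide.

Let $\EE_0$ denote expectation when $X\sim\mathcal N(0,I_k)$, with inversions still defined by $\mu$. The likelihood ratio of the true law is $\Lambda(y)=\exp(\langle\mu,x\rangle-\|\mu\|^2/2)$.

\begin{lemma}\label{lem:paths}
Along every path, as $q$ decreases,
\begin{itemize}
\item[(a)] $\Lambda(y_q)$ does not increase;
\item[(b)] $I(y_q)$ increases by one at each pass and is otherwise constant;
\item[(c)] $p(y_q)$ does not increase.
\end{itemize}
Moreover, there is a measure $\tau$ on the paths such that, for every measurable $f\geq0$,
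\begin{equation}\label{eq:disint}
\EE_0\sum_{e}f(Y,e)=\int\tau(d\gamma)\int_0^1f(y_q,e_q)\,dq,
\end{equation}
where the sum is over the inversions of $Y$.
\end{lemma}

Appendix \ref{app:paths} contains the proof. We use the paths to spread the probability of each state in $E$ over the states obtained by shrinking its longest inversion. Some of these lie in $E$ again and must pass on what they receive. We account for this by a bounded weight $\Psi\geq0$ which vanishes outside $E$.

For a given path, let $Q$ be the set of $q$ such that $y_q\in E$ and $e_q$ is the longest inversion of $y_q$. Apply \eqref{eq:disint} to $f(y,e)=\Psi(y)\Lambda(y)\mathbf 1\{e\text{ is longest}\}$ and insert $1=\int_q^1du/(1-q)$. This gives
\begin{equation}\label{eq:identity}
\EE_\mu\Psi(Y)=\int\tau(d\gamma)\int_0^1du\int_{Q\cap(0,u)}\frac{\Psi(y_q)\Lambda(y_q)}{1-q}\,dq .
\end{equation}
Define the \emph{load} of a marked state by
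\[
\ell(y_u,e_u)=\int_{Q\cap(0,u)}\frac{\Psi(y_q)}{1-q}\,dq .
\]
Since $\Lambda(y_q)\leq\Lambda(y_u)$ for $q<u$, equations \eqref{eq:disint} and \eqref{eq:identity} imply
\begin{equation}\label{eq:transport}
\EE_\mu\Psi(Y)\leq\EE_\mu\sum_e\ell(Y,e).
\end{equation}
Every value that has been passed lies between the two ends. Hence Lemma \ref{lem:paths}(b) gives
\begin{equation}\label{eq:growth}
I(y_u)\leq I(y_q)\leq I(y_u)+J(y_q)\qquad\text{for }q\in Q\cap(0,u).
\end{equation}
So $I$ grows at most linearly in $J$, while $M$ grows at least quadratically. This leads to the following bound, proved in Appendix \ref{app:load}.

\begin{lemma}\label{lem:load}
Let $(y_u,e_u)$ be a marked state and $N\geq2$ an integer. Suppose that every $q\in Q\cap(0,u)$ with $\Psi(y_q)>0$ satisfies
\[
M(y_q)\geq N\qquad\text{and}\qquad\Psi(y_q)\leq1-\alpha+\big(N+J(y_q)\big)q .
\]
Then $\ell(y_u,e_u)\leq\min\{p(y_u),\alpha/N\}$.
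\end{lemma}

When at least two pairs of means are tied, the weight $\Psi=1-\alpha+Ip$ on $E$ now yields $\PP_\mu(E)\leq\alpha$ at once. With no tie or a single tie, states with only one inversion are possible, and the weight has to be adjusted.

\section{A Numerical Example}\label{sec:example}
Take $k=4$, $\alpha=0.05$ and a known variance, and suppose that $X/(\sqrt2\sigma)=(0,\,2.3,\,4.4,\,6.4)$. Table \ref{tab:ex} lists the steps of Shaffer's procedure.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\hline
Pair & $(4,1)$ & $(3,1)$ & $(4,2)$ & $(2,1)$ & $(3,2)$ & $(4,3)$\\
\hline
Statistic & 6.4 & 4.4 & 4.1 & 2.3 & 2.1 & 2.0\\
Denominator $d_r$ & 6 & 3 & 3 & 2 & 1 & 1\\
Critical value & 2.64 & 2.39 & 2.39 & 2.24 & 1.96 & 1.96\\
\hline
\end{tabular}
\caption{Shaffer's procedure for four means at level $5\%$.}
\label{tab:ex}
\end{table}

All six hypotheses are rejected. By Proposition \ref{prop:ranks}, the complete ranking can be reported with $95\%$ confidence. Tukey's HSD uses the critical value $2.57$ throughout, and the one-sided Holm procedure uses $2.54$ at the fourth step. Both reject only the first three pairs and give the intervals $[1,2]$, $[1,3]$, $[2,4]$ and $[3,4]$. The comparison with Tukey's HSD depends on the data, since Shaffer's first critical values can be the larger ones.

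\section{Discussion}
In a variance-balanced normal design, every rejection made by Shaffer's procedure can be reported with its observed sign, and the signs can be turned into CIs for ranks, at the nominal level. Proposition \ref{prop:general} shows that this is a property of pairwise comparisons and does not hold for logically related hypotheses in general.

Normality can be relaxed when $\nu<\infty$. All comparisons of $\Lambda$ in the proof are between states with the same value of $\|x\|^2+\nu s^2$. The proof therefore remains valid if $X-\mu$ and the $\nu$ residual coordinates have a joint spherical density which is non-increasing in the radius.

Our result has two limits. Equal standard errors are used both in Lemma \ref{lem:inv} and in the exchange of labels, so unbalanced designs are not covered. Nor do we treat procedures that can reject more than \eqref{eq:shaffer}. These include the closed Bonferroni test of \citet{BH}, the multiple range tests, and the refinements of \citet{Westfall}, which restrict the partitions to those containing the pair under test and can use the correlations.

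\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:general}}\label{app:general}
Let $Z=(Z_0,\dots,Z_n)\sim\mathcal N(\theta,I_{n+1})$ with $\theta=ne_0$, where $e_0$ is the first coordinate vector. For each $\eta\in\{-1,1\}^n$, choose a unit vector $v_\eta$ within distance $1/n$ of $(0,\eta)/\sqrt n$ and with $\langle v_\eta,e_0\rangle<0$. By a generic choice, any $n+1$ vectors among $e_0$ and the $v_\eta$ are linearly independent. Consider the $2^n+1$ hypotheses that $\theta$ is orthogonal to one of these vectors. If one of them is false, then $\theta\neq0$ and at most $n$ are true. Thus $d_r\leq n$ for $r\geq2$.

Let $n\to\infty$. The first critical value is $O(\sqrt n)$ and $Z_0=n+O_P(1)$, so the first step rejects with probability tending to one. In that case every hypothesis with $p$-value at most $\alpha/n$ is rejected, and the corresponding critical value is $O(\sqrt{\log n})$. For $\eta_i=\operatorname{sign}Z_i$,
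\[
\langle v_\eta,Z\rangle\geq\frac1{\sqrt n}\sum_{i=1}^n|Z_i|-\frac{\|Z\|}{n}=\sqrt{2n/\pi}+O_P(1).
\]
With probability tending to one, the negative number $\langle v_\eta,\theta\rangle$ is therefore declared positive.\qed

\subsection{Proof of Lemma \ref{lem:inv}}\label{app:inv}
The ends of the longest inversion and the $J$ values between them form a block of range $W$. This gives the second inequality.

For the first, list the values in increasing order of their means, and list values with equal means in decreasing order. The inversions of $y$ are then the pairs of entries in which the earlier entry is the larger. Fix $W$, and call an arrangement of distinct numbers \emph{admissible} if all such pairs differ by at most $W$. We prove, by induction on the number of entries, that the entries of an admissible arrangement can be partitioned into blocks of range at most $W$ with $\sum_B\binom{|B|}2$ at least its number of inversions. The empty arrangement is trivial.

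Among the admissible arrangements of the given numbers, take one with the most inversions and, subject to this, with the largest entry as early as possible. Call the part starting at the largest entry the \emph{tail}. Its range is at most $W$. It is decreasing, since sorting it would otherwise preserve admissibility and add inversions.

Suppose that some entry before the tail exceeds the last entry of the tail, and let $v$ be the last such entry. Let $n_0$ entries stand between $v$ and the tail; each of them is smaller than every entry of the tail. Let $n_1\geq1$ entries of the tail be larger than $v$, and $n_2\geq1$ be smaller. Consider two moves.

First, move the $n_2$ smaller entries, in order, to just after $v$. This destroys $n_1n_2$ inversions and creates $n_0n_2$. Each new inversion is shorter than an existing inversion between $v$ and one of the $n_0$ entries, so the result is admissible. By maximality, $n_0\leq n_1$.

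Second, move $v$ instead to its sorted place in the tail. This destroys $n_0$ inversions and creates $n_1$, all within the range of the tail. The result is admissible, has at least as many inversions, and has its largest entry earlier. This is a contradiction.

Hence no inversion joins the tail to an earlier entry. Take the tail as one block and apply the induction hypothesis to the remaining entries.\qed

\subsection{Proof of Lemma \ref{lem:paths}}\label{app:paths}
Let $i$ and $j$ be the current labels of the upper and lower ends, so that $\mu_i\leq\mu_j$.

(a) The function $\langle\mu,x\rangle$ is continuous in $h$, and between meetings its derivative is $\mu_i-\mu_j\leq0$.

(b) An exchange leaves the observed order of the labels unchanged. If the upper end passes $l$, then $\mu_l>\mu_j\geq\mu_i$, so the only effect is that $(i,l)$ becomes an inversion. If the lower end passes $l$, then $\mu_l<\mu_i\leq\mu_j$, and the only effect is that $(l,j)$ becomes an inversion.

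(c) The length $W$ is the maximum of $x_a-x_b$ over all $a\neq b$ with $\mu_a\leq\mu_b$, so it is continuous in $h$. Between meetings, only the terms with $b=i$ or $a=j$ decrease. The term $(j,i)$ is negative. Any other term $(a,i)$ is smaller than $(a,j)$, and any other term $(j,b)$ is smaller than $(i,b)$, and these larger terms also occur in the maximum. So $W$ does not decrease with $h$. Since $s$ does not increase with $h$, the claim follows.

For \eqref{eq:disint}, describe a marked state by $(g,z,\rho,q,\lambda)$, omitting $\rho$ if $\nu=\infty$. Here $\lambda$ assigns the labels to the upper end, the lower end and the sorted elements of $z$. It ranges over the fixed finite set $\mathcal T$ of assignments in which the mean of the upper label is at most that of the lower label.

Fix $(i,j)$ with $i\neq j$ and $\mu_i\leq\mu_j$. Under $\EE_0$, the variable $V=(X_i-X_j)/\sqrt2$ is standard normal and independent of $S$, of $X_i+X_j$ and of the other coordinates. Also $V/S$ is independent of $V^2+\nu S^2$. Hence, given $V>0$, the $p$-value $q$ is uniform and independent of $g$, $\rho$ and the other coordinates. These other coordinates are exchangeable, and none of the laws depends on $(i,j)$. The left side of \eqref{eq:disint} is therefore the integral of $f$ against the product of a finite measure in $(g,z,\rho)$, Lebesgue measure in $q$, and counting measure on $\mathcal T$.

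For fixed $(g,z,\rho)$, the meeting times do not depend on $\lambda$, and each meeting acts on $\mathcal T$ as an involution. So the assignment at any $q$ is a bijective function of the assignment before the first meeting. Indexing the paths by $(g,z,\rho)$ and this initial assignment gives \eqref{eq:disint}.\qed

\subsection{Proof of Lemma \ref{lem:load}}\label{app:load}
Let $\beta=\min\{p(y_u),\alpha/N\}$, and put
\[
v_n=\binom{n+2}2^{-1},\qquad w(v)=\#\{n\geq1:\ v\leq v_n\}.
\]
Since $(n+1)(n+2)\geq6n$ for all integers $n$, we have $v\,w(v)\leq1/3$.

Take $q\in Q\cap(0,u)$ with $\Psi(y_q)>0$. Then $q=p(y_q)\leq p(y_u)$ by Lemma \ref{lem:paths}(c), and $q\leq\alpha/M(y_q)$. Thus $q\leq\beta$, and Lemma \ref{lem:inv} gives $J(y_q)\leq w(q/\alpha)$. Consequently
\[
\ell(y_u,e_u)-\beta\leq\int_0^\beta\left(\frac{1-\alpha+(N+w(q/\alpha))q}{1-q}-1\right)dq
=\alpha^2\int_0^{\beta/\alpha}\frac{f_N(v)}{1-\alpha v}\,dv,
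\]
where $f_N(v)=(N+1+w(v))v-1$ and $\beta/\alpha\leq1/N$. We show that the last integral is at most zero.

We use an elementary fact. Suppose that $F\leq0$ to the left of a point $c$, that $F\geq0$ to its right, and that $\int F\leq0$. Then $\int FD\leq D(c)\int F\leq0$ for every non-increasing $D\geq0$.

Let $N\geq4$ and substitute $v=t/N$ with $0<t\leq1$. Then $f_N(v)\leq5t/4-2/3$, and
\[
\int_0^1\frac{5t/4-2/3}{1-t/4}\,dt=\frac{52}3\log\frac43-5<-0.01 .
\]
Apply the fact to this integrand, with $D(t)=\mathbf 1\{t\leq N\beta/\alpha\}(1-t/4)/(1-\alpha t/N)$.

Let $N\in\{2,3\}$. On $(0,1/6]$ we have $f_N(v)\leq4v-2/3\leq0$. On $(1/6,1/3]$ the function $f_N(v)=(N+2)v-1$ is increasing. On $(1/3,1/2]$ we have $f_2(v)=3v-1>0$. So $f_N$ changes sign once on $(0,1/N]$, from negative to positive. For both values of $N$,
\[
\int_0^{1/N}\frac{(N+1)v-1}{1-v}\,dv=N\log\frac N{N-1}-\frac{N+1}N<-0.113 .
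\]
Using $v_n\leq1/6$ for $n\geq2$ and $\sum_{n\geq2}v_n^2=4\pi^2/3-118/9$, we also get
\[
\int_0^{1/N}\frac{v\,w(v)}{1-v}\,dv=\sum_{n\geq1}\int_0^{v_n}\frac{v\,dv}{1-v}
\leq\log\frac32-\frac13+\frac35\sum_{n\geq2}v_n^2<0.102 .
\]
Hence $\int_0^{1/N}f_N(v)/(1-v)\,dv<0$. Apply the fact with $D(v)=\mathbf 1\{v\leq\beta/\alpha\}(1-v)/(1-\alpha v)$.\qed

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}
For the lower bound, take $\mu_1=\mu_2$ and let all other differences of means tend to infinity in absolute value. With probability tending to one, all other hypotheses are rejected first and $H_{12}$ is tested with $d_m=1$. The dFWER then tends to $\alpha$.

For the upper bound, we show that $\PP(E)\leq\alpha$, where $\PP=\PP_\mu$ and $E$ is the event \eqref{eq:E}. Let $m_0$ be the number of unordered pairs with equal means. Each such pair gives one inversion, so $I\geq m_0$.

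\paragraph{Case 1: $m_0\geq2$.} Take $\Psi=1-\alpha+Ip$ on $E$. By \eqref{eq:growth} and Lemma \ref{lem:inv}, Lemma \ref{lem:load} applies to every marked state $(y,e)$ with $N=I(y)$. Thus $\sum_e\ell(y,e)\leq\min\{I(y)p(y),\alpha\}$, and \eqref{eq:transport} gives
\[
(1-\alpha)\PP(E)+\EE_\mu[Ip\,\mathbf 1_E]\leq\EE_\mu[Ip\,\mathbf 1_E]+\alpha\PP(E^c).
\]
This is equivalent to $\PP(E)\leq\alpha$.

\paragraph{Case 2: $m_0=0$.} Let $\mathcal A$ be the set of states with $I=1$ in which any two values not belonging to the inversion differ by more than $W$. A value between the ends of an inversion forms another inversion with at least one of them. So in a state of $\mathcal A$ the two ends are neighbours in the observed order. We first prove that
\begin{equation}\label{eq:A}
\PP(E\cap\mathcal A)\leq\alpha\PP(\mathcal A)\qquad\text{and}\qquad\PP(\mathcal A)\leq2\,\PP(I=0).
\end{equation}

If $y_q\in\mathcal A$, then shrinking its inversion causes no meeting and reduces $W$. Thus $y_u\in\mathcal A$ for all $u>q$. By Lemma \ref{lem:paths}(a), the function $q\mapsto\mathbf 1_{\mathcal A}(y_q)\Lambda(y_q)$ is non-decreasing. Its integral over $(0,\alpha)$ is therefore at most $\alpha$ times its integral over $(0,1)$. A state of $\mathcal A$ has only one possible mark, and $y_q\in E\cap\mathcal A$ forces $q\leq\alpha$. Now \eqref{eq:disint} gives the first inequality.

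For the second, swap the two coordinates of the inversion. This maps $\mathcal A$ into $\{I=0\}$ and increases $\Lambda$. Permutations of the coordinates preserve the reference law, so it suffices to show that each state has at most two preimages. A preimage corresponds to a pair of neighbouring values. Two disjoint pairs cannot both give preimages, because each gap would have to exceed the other. Among any three pairs of neighbours, two are disjoint. This proves \eqref{eq:A}.

Take $\Psi=1-\alpha+Ip$ on $E\setminus\mathcal A$ and $\Psi=0$ elsewhere. On $E\setminus\mathcal A$ we have $M\geq2$, either by Lemma \ref{lem:inv} or because there are two disjoint blocks of two values and range at most $W$. So Lemma \ref{lem:load} applies to every marked state $(y,e)$ with $N=\max\{I(y),2\}$. The total load of a state is then at most $\min\{Ip,\alpha\}$. It is at most $\alpha/2$ on $\mathcal A$, and it is zero on $\{I=0\}$. By \eqref{eq:transport} and \eqref{eq:A},
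\[
(1-\alpha)\PP(E\setminus\mathcal A)\leq\alpha\PP\big(\{I\geq1\}\setminus(E\cup\mathcal A)\big)+\frac\alpha2\PP(\mathcal A)
\leq\alpha\PP\big((E\cup\mathcal A)^c\big).
\]
Equivalently, $\PP(E\setminus\mathcal A)\leq\alpha\PP(\mathcal A^c)$. Adding the first inequality of \eqref{eq:A} finishes this case.

\paragraph{Case 3: $m_0=1$.} Let $a$ and $b$ be the tied labels. Call any other label \emph{high} or \emph{low} according as its mean is above or below $\mu_a$. Let $\mathcal B$ be the set of states in which the untied labels are observed in the order of their means, with the high labels above $(x_a+x_b)/2$ and the low labels below it. Every state with $I=1$ belongs to $\mathcal B$.

Consider a state of $\mathcal B$ with, say, $x_a>x_b$. Apart from $(a,b)$, its inversions are the pairs $(a,l)$ with $l$ high and $x_l<x_a$, and the pairs $(l,b)$ with $l$ low and $x_l>x_b$. In particular, the tied pair is the longest inversion.

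Call a marked state $(y,e)$ \emph{exceptional} if $y\in E\cap\mathcal B$ and $e$ is not the tied pair. We shall move its load to another state $y^*$. Name the tied labels so that $x_a>x_b$. Suppose that $e=(a,l_n)$, where $l_1,\dots,l_n$ are the $n$ high labels with the smallest means, in increasing order. Define $y^*$ by
\[
x^*_{l_1}=x_b,\qquad x^*_{l_r}=x_{l_{r-1}}\quad(2\leq r\leq n),\qquad x^*_b=x_{l_n},
\]
leaving $s$ and the other coordinates unchanged. If $e$ involves a low label, use the mirror image of this definition; the arguments below are symmetric. Let $\mathcal C$ be the set of all states $y^*$. We need three properties.

\medskip\noindent
\emph{(i) We have $y^*\in E\setminus\mathcal B$ and $p(y^*)=p(y)$, and the map $(y,e)\mapsto y^*$ is one-to-one.}

The labels with values in $[x_b,x_a]$ are only permuted among themselves. The labels above this interval have larger means than all of them, and those below have smaller means. So every inversion of $y^*$ lies within the interval, and $(a,l_1)$ spans it. As the set of values is unchanged, so are $W$, $p$ and $M$. The longest inversion of $y^*$ is not the tied pair, so $y^*\notin\mathcal B$.

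To recover $(y,e)$, note that exactly one end of the longest inversion of $y^*$ carries a tied label. In $y$ the other tied label was at the other end. This determines $y$, since its untied labels are in order. The value of that other tied label in $y^*$ determines $e$.

\medskip\noindent
\emph{(ii) If $(y,e)=(y_u,e_u)$ is exceptional and $q\in Q\cap(0,u)$, then $\Lambda(y_q)\leq\Lambda(y^*)$.}

Stretch $e$ until the lower end reaches the value $x_b$. The upper end meets only labels with means above $\mu_{l_n}$, so it passes them and keeps the label $a$. The lower end exchanges with $l_{n-1},\dots,l_1$ in turn and then passes low labels. Throughout, $(a,b)$ is a longer inversion than the marked one, so no point of $Q$ is reached. If the path ends during this stage, there is nothing to prove. Otherwise, when the lower end reaches $x_b$, all untied coordinates agree with those of $y^*$. The sum of all coordinates also agrees, and $\mu_a=\mu_b$. Hence $\Lambda$ equals $\Lambda(y^*)$ at that moment, and Lemma \ref{lem:paths}(a) gives the claim.

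\medskip\noindent
\emph{(iii) On any path, if $q\in Q\cap(0,u)$ and $y_q\in\mathcal C$, then $I(y_q)+1\leq I(y_u)+J(y_q)$.}

Write $y_q=y^*$ and shrink its longest inversion $(a,l_1)$. The labels between the lower end and the midpoint are low. Those between the midpoint and the upper end are $b$ and high labels with means above $\mu_{l_1}$. So all meetings are passes until the upper end meets $b$, and this meeting is an exchange. At most $J(y_q)-1$ of the $J(y_q)$ meetings in $(q,1)$ are therefore passes. Lemma \ref{lem:paths}(b) gives the claim.

\medskip
Now define
\[
\Psi=\frac{1-\alpha}{1-p}\quad\text{on }E\cap\mathcal B,\qquad\qquad
\Psi=1-\alpha+(I+\mathbf 1_{\mathcal C})\,p\quad\text{on }E\setminus\mathcal B .
\]
On $E\cap\mathcal B$ we have $p\leq\alpha$, and hence $\Psi\leq1-\alpha+p$. By \eqref{eq:growth}, (iii) and Lemma \ref{lem:inv}, Lemma \ref{lem:load} applies with $N=I(y)$ whenever $I(y)\geq2$. It gives
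\begin{equation}\label{eq:load3}
\ell(y,e)\leq\beta(y):=\min\{p(y),\alpha/I(y)\}.
\end{equation}

Suppose next that $y\in\mathcal B$ and $e$ is the tied pair. Every meeting on its path is a pass, so the whole path lies in $\mathcal B$. By Lemmas \ref{lem:inv} and \ref{lem:paths}, only points $q\leq\beta(y)$ contribute to the load. Thus
\begin{equation}\label{eq:tied}
\ell(y,e)\leq\int_0^{\beta(y)}\frac{1-\alpha}{(1-q)^2}\,dq=\frac{(1-\alpha)\beta(y)}{1-\beta(y)}\leq\beta(y).
\end{equation}
In particular, \eqref{eq:load3} also holds when $I(y)=1$.

In \eqref{eq:identity}, bound $\Lambda(y_q)$ by (ii) if $(y_u,e_u)$ is exceptional, and by $\Lambda(y_u)$ otherwise. By \eqref{eq:disint} and \eqref{eq:load3}, the exceptional marked states contribute at most
\[
\EE_0\sum_{e:\ (Y,e)\text{ exceptional}}p(Y)\Lambda(Y^*)=\EE_\mu[p\,\mathbf 1_{\mathcal C}].
\]
The equality follows from (i), because the map $(y,e)\mapsto y^*$ is a permutation of the coordinates on each of finitely many pieces. We obtain $\EE_\mu\Psi\leq\EE_\mu R$, where
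\[
R(y)=p(y)\mathbf 1_{\mathcal C}(y)+\sum_{e:\ (y,e)\text{ not exceptional}}\ell(y,e).
\]
It remains to bound $R$ on three sets.
\begin{itemize}
\item Outside $E$, (i) and \eqref{eq:load3} give $R\leq\alpha$.
\item On $E\setminus\mathcal B$, \eqref{eq:load3} gives $R\leq(I+\mathbf 1_{\mathcal C})p=\Psi-(1-\alpha)$.
\item On $E\cap\mathcal B$, only the tied pair contributes, and \eqref{eq:tied} gives $R\leq(1-\alpha)p/(1-p)=\Psi-(1-\alpha)$.
\end{itemize}
Since $\Psi$ is bounded, it follows that $(1-\alpha)\PP(E)\leq\alpha\PP(E^c)$, that is, $\PP(E)\leq\alpha$.\qed

\subsection{Proof of Proposition \ref{prop:ranks}}\label{app:ranks}
If no error is made, every mean declared below $\mu_i$ is strictly below it, and every mean declared above it is strictly above it. Then $L_i\leq r_i^-$ and $r_i^+\leq U_i$ for all $i$. By Proposition \ref{prop:main}, this has probability at least $1-\alpha$.

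The one-sided Holm procedure at level $\alpha\leq1/2$ can only make declarations in the observed direction. It considers the pairs in the same order as Shaffer's procedure, and at step $r\leq m$ it requires $p_{(r)}/2\leq\alpha/(2m-r+1)$. Since $d_r\leq m-r+1\leq(2m-r+1)/2$, each of its declarations is also made by Shaffer's procedure.\qed

\end{document}
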